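\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Moment-Matching Proof of the Information-Percolation Bound for Spin Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the information-percolation bound of Abbe and Boix. Uniform spins on a graph are observed through symmetric channels on the edges, and the bound says that the Chi-squared mutual information between two spins is at most a connection probability in bond percolation. Earlier proofs change one edge at a time and control each change by a contraction inequality. We change all the edges at once, by an identity. A noisy sign has the same first two moments as a rescaled, randomly erased sign, so every estimator, written as a multilinear polynomial, has the same mean squared error on both. The only inequality in the proof is that squares are nonnegative. The argument covers the full statement (random graphs, arbitrary symmetric channels, sets of revealed spins). For binary symmetric channels it also expresses the slack in the bound as a mean square.
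\end{abstract}

\section{Introduction}

{\bf The model.} Each vertex $i$ of a graph $G$ carries an independent uniform spin $X_i\in\{-1,+1\}$. For each edge $e=(i,j)$, an observer receives a noisy version $Y_e$ of the product $X_e=X_iX_j$. As a running example, fix $G$ and let every edge channel be a binary symmetric channel (BSC). That is, given $X$, the $Y_e$ are independent signs with
\[
\EE[Y_e\mid X]=\delta_eX_e,\qquad 0<\delta_e<1.
\]
The general model is defined in Section \ref{sec:model}.

\medskip\noindent
{\bf The problem.} How well can the observer estimate $X_uX_v$? Abbe and Boix \cite{AB18} proved that, for symmetric channels, the Chi-squared mutual information satisfies
\begin{equation}\label{eq:main}
I_2(X_u;X_v\mid Y)=\EE\big[\EE[X_uX_v\mid Y]^2\big]\le \PP(u\sim v\mid\gamma).
\end{equation}
The right-hand side is the probability of an open path from $u$ to $v$, when each edge $e=(i,j)$ is open independently with probability $\gamma_e=I_2(X_i;X_j\mid Y_e)$. In the running example, $\gamma_e=\delta_e^2$. The bound implies non-reconstruction results for broadcasting on trees, the censored block model, grids and the spiked Wigner model \cite[Section 4]{AB18}. Our goal is to prove it as directly as possible.

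\medskip\noindent
{\bf Known techniques.} If each $X_e$ is revealed with probability $\gamma_e$ and erased otherwise, then \eqref{eq:main} is an equality. The difficulty is that the noisy observations cannot in general be simulated from the erased ones. Simulating a BSC requires revealing $X_e$ with probability $\delta_e$ rather than $\delta_e^2$, and this gives the weaker bound of \cite{AMMSS18}. We know of three ways around this difficulty.
\begin{itemize}
\item (i) {\bf Interpolation.} The proof in \cite{AB18} is an induction on the number of edges that are neither noiseless nor pure noise. Each step conditions on all the observations but one, computes the information as a rational function of the remaining parameter $\delta_e$, and bounds it by a chord in $\delta_e^2$. A shortened proof is given in an appendix of \cite{AB19}.

\item (ii) {\bf Strong data processing.} Polyanskiy and Wu \cite[Theorems 1 and 2]{PW18} induct on the number of edges and apply a strong data-processing inequality at each step. Their bound covers far more general models. It concerns the Kullback--Leibler information, and converting it to \eqref{eq:main} costs a factor of $2$, as noted in \cite{AB19}.

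\item (iii) {\bf Channel comparison.} The closest earlier approach is the comparison with erasure channels in \cite[Theorem 3]{PW18}. The erasure channel that reveals its input with probability $\gamma_e$ is \emph{less noisy} than the symmetric channel on $e$ (see \cite[Lemma 1]{GRP20}). This order tensorizes \cite{PW17} and has a Chi-squared characterization \cite[Theorem 1]{MP18}, and these facts together give \eqref{eq:main} without loss.

Carried out directly with variances, this is the simplest earlier proof that we know. One replaces the channels by erasure channels one at a time. At each step, the other observations give $X_e$ some conditional mean $m$. One computes that a BSC then explains a fraction $\delta_e^2(1-m^2)/(1-\delta_e^2m^2)$ of the variance of $X_e$, bounds this by $\delta_e^2$ uniformly in $m$, and transfers the bound from $X_e$ to $X_uX_v$. Recent uses of this variance comparison appear in \cite{Mia26} and \cite[Lemma V.8]{Dep26}.
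\end{itemize}

\noindent
{\bf This paper.} We observe that there is no need to simulate the noisy observations: it is enough to reproduce their first two moments. In the running example, let $B_e$ be the indicator that $e$ is open, in a percolation independent of $X$, and put
\begin{equation}\label{eq:surrogate}
\tilde Y_e=\frac{B_eX_e}{\delta_e},\qquad\text{so that}\qquad \EE[\tilde Y_e\mid X]=\delta_eX_e,\quad \EE[\tilde Y_e^2\mid X]=1.
\end{equation}
These are also the moments of $Y_e$. Write $p(y)=\EE[X_uX_v\mid Y=y]$ as a multilinear polynomial. Then
\begin{equation}\label{eq:oneline}
1-I_2(X_u;X_v\mid Y)=\EE\big[(X_uX_v-p(Y))^2\big]=\EE\big[(X_uX_v-p(\tilde Y))^2\big]\ge\PP(u\not\sim v\mid\gamma).
\end{equation}
The second equality holds because the squared error has degree at most two in each coordinate. The inequality holds because, given a percolation configuration with $u\not\sim v$, the product $X_uX_v$ is a fair sign independent of $\tilde Y$.

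This is the whole proof for the running example. The edge-by-edge replacement, the conditioning on the other observations and the one-bit inequality in (iii) all give way to the two moments in \eqref{eq:surrogate}. The coefficients of $p$ are never computed. The proof also explains the open probability, since $\delta_e^2$ is the only value for which a multiple of $B_eX_e$ matches both moments. Section \ref{sec:proofs} gives the details and treats general symmetric channels.

Several ingredients are borrowed.
\begin{itemize}
\item Multilinear polynomials have the same second moments under independent inputs with matching means and variances. This standard fact is the starting point of the invariance principle \cite{MOO10}. Evaluating such polynomials on erased inputs is also familiar, for instance in correlation distillation (see \cite{IX25}).
\item The variable $p(\tilde Y)$ is a weighted count of open subgraphs. On trees, weighted counts of open paths appear in Lyons' second-moment method \cite{Lyo92}, and the analogous linear estimators appear in \cite{EKPS00}.
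\item Symmetric channels are mixtures of BSCs. This is classical \cite[Chapter 4]{RU08}, and it is also how \cite{AB18} passes to the general case. We generate the mixture directly, which avoids conditioning on the orbits of the symmetry.
\end{itemize}
Our contribution is the use of the substitution \eqref{eq:surrogate} to prove the bound, which we have not seen elsewhere. The proof relies on none of the cited results.

\section{Model}\label{sec:model}

We use the model of \cite{AB18}. Let $G=(V,E(G))$ be a deterministic or random graph on $V=[n]$. Each possible edge $e$ has a channel $Q_e$, that is, two probability measures $Q_e(\cdot\mid+1)$ and $Q_e(\cdot\mid-1)$ on an arbitrary measurable space $\cY_e$.

\begin{definition}[Binary synchronization instance]
Draw $X$ uniformly from $\{-1,+1\}^V$, independently of $G$. Given $(G,X)$, draw $Y_e\sim Q_e(\cdot\mid X_e)$ independently for $e\in E(G)$, and let $Y$ consist of $G$ and these labels. We call $(X,Y)$ a binary synchronization instance on $G$ with channels $Q$.
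\end{definition}

Quantities attached to a single edge, such as $I_2(X_i;X_j\mid Y_{(i,j)})$, are computed given that this edge is present. For $S\subseteq V$ we write $X_S=(X_i)_{i\in S}$.

\section{Main Results}

\subsection{$\chi^2$-mutual information}
Let $\chi^2(\mu\,\|\,\nu)=\int(d\mu/d\nu-1)^2\,d\nu$. The conditional $\chi^2$-mutual information is
\[
I_2(X_u;X_S\mid Y)=\EE\big[\chi^2(P_{X_u,X_S\mid Y}\,\|\,P_{X_u\mid Y}\times P_{X_S\mid Y})\big].
\]
We use it through the following standard formula, which is checked in Appendix \ref{app:chi}.

\begin{proposition}\label{prop:mse}
Let $(X,Y)$ be a binary synchronization instance, and let $F=\EE[X_u\mid X_S,Y]$. Then
\[
I_2(X_u;X_S\mid Y)=\EE[F^2]=1-\EE[(X_u-F)^2].
\]
If $S=\{v\}$, then $F=X_v\,\EE[X_uX_v\mid Y]$.
\end{proposition}

\subsection{Bond percolation}
Given $G$, open each edge $e$ independently with probability $\gamma_e$. We write $u\sim S$ if the open component of $u$ meets $S$. The probability of this event, averaged over $G$, is denoted by $\PP(u\sim S\mid\gamma)$. When $G$ is held fixed, we write $\PP_G(u\sim S\mid\gamma)$.

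\subsection{Symmetric channels}
\begin{definition}\label{def:sym}
The channel $Q_e$ is symmetric if some measurable involution $T_e:\cY_e\to\cY_e$ satisfies
\[
Q_e(T_e(A)\mid -x)=Q_e(A\mid x)
\]
for every measurable $A\subseteq\cY_e$ and both $x\in\{-1,+1\}$.
\end{definition}

\subsection{Information-percolation bound}
\begin{theorem}[Abbe and Boix]\label{thm:main}
Let $(X,Y)$ be a binary synchronization instance with symmetric channels on a possibly random graph $G$, and let $\gamma_{(i,j)}=I_2(X_i;X_j\mid Y_{(i,j)})$. Then every $u\in V$ and $S\subseteq V$ satisfy
\[
I_2(X_u;X_S\mid Y)\le\PP(u\sim S\mid\gamma).
\]
\end{theorem}

The case $S=\{v\}$ is the main theorem of \cite{AB18} (Theorem 3.6 in the June 2018 version), and the general case is its Corollary 3.7. We prove the two together.

\section{Additional results and future directions}

{\bf The slack in the bound.} The passage to erasures in \eqref{eq:oneline} loses nothing, so the difference between the two sides of \eqref{eq:main} can be read off exactly.

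\begin{proposition}
In the running example, with $p$ and $\tilde Y$ as in the introduction,
\[
\PP(u\sim v\mid\gamma)-I_2(X_u;X_v\mid Y)=\EE\Big[\big(X_uX_v\one_{\{u\sim v\}}-p(\tilde Y)\big)^2\Big].
\]
\end{proposition}
\begin{proof}
Write $X_uX_v-p(\tilde Y)$ as the sum of $X_uX_v\one_{\{u\not\sim v\}}$ and $X_uX_v\one_{\{u\sim v\}}-p(\tilde Y)$. These are orthogonal, by \eqref{eq:flip} below with $S=\{v\}$ and $f(x_v,s)=x_vp(s)$. The first has second moment $\PP(u\not\sim v\mid\gamma)$, and by \eqref{eq:oneline} their sum has second moment $1-I_2(X_u;X_v\mid Y)$.
\end{proof}

For example, on a path from $u$ to $v$ we have $p(y)=\prod_e\delta_ey_e$. Hence $p(\tilde Y)=X_uX_v\prod_eB_e$, and the bound is tight.

\medskip\noindent
{\bf Other models.} The moments are matched conditionally on $X$. This step therefore allows any prior and any sign-valued functions $X_e$ of the spins, such as products over hyperedges. The resulting comparison with erasures is already known through technique (iii). We do not treat the asymmetric channels and larger alphabets of \cite{PW18}. It is natural to ask which of them admit a substitution like \eqref{eq:surrogate}.

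\section{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

We begin with BSCs on a fixed graph, where we bound the error of every estimator.

\begin{theorem}\label{thm:bsc}
Fix $G=(V,E)$, $u\in V$, $S\subseteq V$ and $\delta\in[-1,1]^E$. Let $X$ be uniform on $\{-1,+1\}^V$. Given $X$, let $(\sigma_e)_{e\in E}$ be independent signs with means $\delta_eX_e$. Then every real-valued function $f$ satisfies
\[
\EE\big[(X_u-f(X_S,\sigma))^2\big]\ge\PP_G\big(u\not\sim S\mid(\delta_e^2)_e\big).
\]
\end{theorem}

\begin{proof}
Like any function of finitely many signs, $f(x_S,\cdot)$ is a multilinear polynomial:
\[
f(x_S,s)=\sum_{H\subseteq E}c_H(x_S)\prod_{e\in H}s_e.
\]
We use this formula for all $s\in\RR^E$. Take $B_e\sim\mathrm{Bernoulli}(\delta_e^2)$ and fair signs $\xi_e$, independent of one another and of $X$. Call $e$ open if $B_e=1$, and set
\[
\tilde\sigma_e=\begin{cases}B_eX_e/\delta_e,&\delta_e\ne0,\\ \xi_e,&\delta_e=0,\end{cases}
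\qquad\qquad \tilde F=f(X_S,\tilde\sigma).
\]
Given $X$, each of the vectors $\sigma$ and $\tilde\sigma$ has independent coordinates, with means $\delta_eX_e$ and second moments $1$. The polynomial $s\mapsto(X_u-f(X_S,s))^2$ has degree at most two in each $s_e$. So each of its monomials has the same conditional expectation at $\sigma$ as at $\tilde\sigma$, and
\begin{equation}\label{eq:match}
\EE\big[(X_u-f(X_S,\sigma))^2\big]=\EE\big[(X_u-\tilde F)^2\big].
\end{equation}

Now fix $(B,\xi)$ such that the open component $C$ of $u$ misses $S$. Negating the spins in $C$ preserves the law of $X$ and negates $X_u$. It leaves $X_S$ unchanged. It also leaves $\tilde\sigma$ unchanged, because no open edge has exactly one endpoint in $C$. Hence
\begin{equation}\label{eq:flip}
\EE[X_u\tilde F\mid B,\xi]=0\qquad\text{on the event }\{u\not\sim S\}.
\end{equation}
On this event, $\EE[(X_u-\tilde F)^2\mid B,\xi]=1+\EE[\tilde F^2\mid B,\xi]\ge1$. So \eqref{eq:match} is at least the probability of the event.
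\end{proof}

For a general symmetric channel, we first draw a label that ignores the spins. A noisy sign then decides whether to apply the involution to it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_e=\frac12Q_e(\cdot\mid+1)+\frac12Q_e(\cdot\mid-1)$, which is the law of $Y_e$. The densities of $Q_e(\cdot\mid\pm1)$ with respect to $\mu_e$ sum to $2$, so there is a measurable $\theta_e:\cY_e\to[-1,1]$ with
\[
Q_e(dy\mid x)=(1+x\,\theta_e(y))\,\mu_e(dy).
\]
Bayes' rule gives $\EE[X_e\mid Y_e]=\theta_e(Y_e)$. By Proposition \ref{prop:mse}, applied to the single edge $e$, we get $\gamma_e=\int\theta_e^2\,d\mu_e$.

Given $(G,X)$, generate the labels independently for each edge $e$, as follows. Draw $R_e\sim\mu_e$ and put $\delta_e=\theta_e(R_e)$. Then draw a sign $\sigma_e$ with mean $\delta_eX_e$. Output $Y_e=R_e$ if $\sigma_e=+1$, and $Y_e=T_e(R_e)$ if $\sigma_e=-1$. This gives $(X,Y)$ the correct law, since by symmetry
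\begin{align*}
\PP[Y_e\in A\mid G,X]&=\int_A\frac{1+X_e\theta_e}{2}\,d\mu_e+\int_{T_e(A)}\frac{1-X_e\theta_e}{2}\,d\mu_e\\
&=\tfrac12Q_e(A\mid X_e)+\tfrac12Q_e(T_e(A)\mid-X_e)=Q_e(A\mid X_e).
\end{align*}

By construction, $(G,R)$ is independent of $X$. Once $(G,R)$ is fixed, the pair $(X,\sigma)$ is as in Theorem \ref{thm:bsc}, and $F=\EE[X_u\mid X_S,Y]$ is a function of $(X_S,\sigma)$. Proposition \ref{prop:mse} and Theorem \ref{thm:bsc} therefore give
\[
1-I_2(X_u;X_S\mid Y)=\EE[(X_u-F)^2]\ge\EE_{G,R}\Big[\PP_G\big(u\not\sim S\mid(\delta_e^2)_e\big)\Big]=\PP(u\not\sim S\mid\gamma).
\]
For the last equality, note that given $G$ the $\delta_e^2$ are independent with means $\gamma_e$. After averaging over $R$, the edges are thus open independently with probabilities $\gamma_e$.
\end{proof}

\appendix

\section{$\chi^2$-mutual information}\label{app:chi}

\begin{proof}[Proof of Proposition \ref{prop:mse}]
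The pairs $(X,Y)$ and $(-X,Y)$ have the same law, so $X_u$ is uniform given $Y$. Thus, given $Y$, the density of the law of $(X_u,X_S)$ with respect to the product of its marginals is
\[
2\,\PP[X_u=x\mid X_S,Y]=1+xF,\qquad x\in\{-1,+1\}.
\]
This gives $I_2(X_u;X_S\mid Y)=\EE[F^2]$. Since $\EE[X_uF]=\EE[F^2]$, we also have $\EE[(X_u-F)^2]=1-\EE[F^2]$.

The same sign symmetry shows that $X_v$ is independent of $(X_uX_v,Y)$. So for $S=\{v\}$ we have $F=X_v\,\EE[X_uX_v\mid X_v,Y]=X_v\,\EE[X_uX_v\mid Y]$.
\end{proof}

\end{document}
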